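\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage[left=2.1cm, right=2.1cm, top=3cm]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
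\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The Cahn-Hilliard-Navier-Stokes-Darcy system]
{Strong solutions and uniqueness of weak solutions for the\\ two-dimensional Cahn-Hilliard-Navier-Stokes-Darcy system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Cahn--Hilliard--Navier--Stokes--Darcy system is a diffuse interface model for a binary fluid
which flows through a conduit and an adjacent porous medium. In two space dimensions we prove that
strong solutions exist globally for data of any size, and that finite energy weak solutions are unique
and become strong instantly. Viscosity and mobility depend on the concentration, the permeability is
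only bounded and measurable, the two regions are only Lipschitz, and the potential is quartic or
logarithmic. When the conduit is absent, we obtain the uniqueness of weak solutions to the
Hele-Shaw--Cahn--Hilliard system with unmatched viscosities and logarithmic potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, divided by an interface $\Gamma$ into a conduit
$\Omega_c$ and a porous matrix $\Omega_m$. This paper deals with the system
\begin{equation}\label{sys}
\begin{cases}
\varpi\dt\uu+\kappa(\uu\cdot\nabla)\uu-\dive\big(2\nu(\vp)\DD\uu-q_c\,\mathrm{Id}\big)=-\vp\nabla\mu,
 \quad \dive\uu=0, &\text{in }\Omega_c\times(0,T),\\
\nu(\vp)\Pi^{-1}\uu+\nabla q_m=-\vp\nabla\mu,\quad \dive\uu=0, &\text{in }\Omega_m\times(0,T),\\
\dt\vp+\uu\cdot\nabla\vp=\dive\big(M(\vp)\nabla\mu\big),\quad \mu=-\Delta\vp+\Psi'(\vp),
 &\text{in }\Omega\times(0,T).
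\end{cases}
\end{equation}
The unknowns are the order parameter $\vp$, the chemical potential $\mu$, the velocity $\uu$, with
symmetric gradient $\DD\uu$, and the pressures $q_c$, $q_m$. The viscosity $\nu$, the mobility $M$ and the
permeability matrix $\Pi=\Pi(x)$ are given. The pair
$$
(\varpi,\kappa)\in\{(1,1),(1,0),(0,0)\}
$$
selects Navier--Stokes, Stokes or steady Stokes flow in the conduit. Other physical constants play no
role in the proofs and have been normalized. The potential is $\Psi(s)=F(s)-\frac{\theta_0}{2}s^2$, where
\begin{equation}\label{pot}
F(s)=\frac{s^4}{4}\qquad\text{or}\qquad
F(s)=\frac{\theta}{2}\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\end{equation}

Write $\uu_c$, $\uu_m$ for the restrictions of $\uu$ to the two regions. On $\Gamma$, with unit normal $\nn$
pointing into $\Omega_m$ and unit tangent $\bt$, we impose conservation of mass, the balance of normal
forces (in the form of Lions when $\kappa=1$) and the Beavers--Joseph--Saffman--Jones law with friction
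coefficient $\beta$:
\begin{equation}\label{ic}
\begin{cases}
\uu_c\cdot\nn=\uu_m\cdot\nn,\\
q_c+\frac{\kappa}{2}|\uu_c|^2-2\nu(\vp)\,\nn\cdot\DD\uu_c\,\nn=q_m,\\
-2\,\bt\cdot\DD\uu_c\,\nn=\beta\,\uu_c\cdot\bt,
\end{cases}
\qquad\text{on }\Gamma\times(0,T).
\end{equation}
With $\Gamma_c=\partial\Omega\cap\partial\Omega_c$, the boundary and initial conditions are
\begin{equation}\label{bc}
\begin{cases}
\uu\cdot\nn=\partial_{\nn}\vp=\partial_{\nn}\mu=0\ \text{ on }\partial\Omega\times(0,T),\qquad
\uu_c=0\ \text{ on }\Gamma_c\times(0,T),\\
\vp(0)=\vp_0\ \text{ in }\Omega,\qquad \varpi\uu_c(0)=\varpi\uu_0\ \text{ in }\Omega_c.
\end{cases}
\end{equation}
The problem dissipates the energy
$$
\cE=\frac{\varpi}{2}\int_{\Omega_c}|\uu|^2\,\dd x+\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\,\dd x .
$$

Models of this type were derived by Han, Sun and Wang \cite{HSW} for two-phase flows in karst aquifers.
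For their numerical approximation see \cite{CHW,LSW} and the references there. The analytical theory rests on
two papers. Han, Wang and Wu \cite{HWW} proved, for Stokes flow and the quartic potential, that finite
energy weak solutions exist globally in two and three dimensions, and that a weak solution coincides with a
more regular solution whenever the latter exists. Han, He, Wang and Wu \cite{HHWW} obtained the
corresponding results for Navier--Stokes flow. To our knowledge, the existence of global strong solutions and the
uniqueness of weak solutions have remained open, even in two dimensions.

More is known when only one region is present. For the planar Navier--Stokes--Cahn--Hilliard system, regularity
and uniqueness are established in \cite{Abels,GMT}. If $\Omega_c=\emptyset$, then \eqref{sys} is the
Hele-Shaw--Cahn--Hilliard system \cite{LLG,WZ}. In two dimensions, with the logarithmic potential and
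constant $\nu$, $M$, $\Pi$, its weak solutions are unique and regular \cite{GGW}. For variable $\nu$,
Giorgini \cite{G} constructed global strong solutions and proved uniqueness of weak solutions for the
polynomial potential. For the logarithmic potential he obtained uniqueness under the additional condition
$\vp\in L^\infty(0,T;W^{1,r}(\Omega))$, $r>2$. Uniqueness in the energy class was left open; see also
\cite[Section 3.1]{ACGW}, where the question is recalled for a version with sources. Variable mobilities are
treated in \cite{CGGG}, where uniqueness of weak solutions is proved in the absence of flow, and in the recent
work \cite{GOW} on strong solutions to a Cahn--Hilliard--Darcy--Forchheimer system in a smooth domain.

We answer these questions in two dimensions. Theorem~\ref{T1} provides global strong solutions to
\eqref{sys}, \eqref{ic}, \eqref{bc} for regular data of any size. Theorem~\ref{T2} states that weak
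solutions are unique for all data of finite energy, that they are strong for $t>0$, and that in the logarithmic
case they stay away from the pure phases. Both theorems cover the three choices of $(\varpi,\kappa)$,
the two potentials and the case $\Omega_c=\emptyset$.

The main obstacle is the low regularity of the velocity. The arguments of \cite{G,GGW,GOW} eliminate the
pressure through the Leray projection or the vorticity equation. Here the tangential velocity jumps across
$\Gamma$, the boundary condition changes type where $\Gamma$ meets $\partial\Omega$, and $\Pi$ may be
discontinuous. We start instead from the idea of Giorgini, Lam, Rocca and Schimperna \cite{GLRS}, devised
for a tumor growth model in which those two tools also fail. They keep the pressure, and substitute the Darcy law
in the other equations to obtain elliptic problems for the pressure and for $\mu$ whose data are $\dt\vp$ and terms
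of lower order. Combined with the time derivative of the Darcy law, this yields a logarithmic Gronwall
inequality for the dissipation rate. Three further observations allow us to carry out this plan
for \eqref{sys} and to reach weak solutions.
\begin{itemize}
\item The $H^2$ estimate of the pressure used in \cite{GLRS} is not available, but any gain of
integrability is enough, because the higher norm only appears inside a logarithm. Such a gain, in the spirit
of Meyers \cite{Meyers} and Gr\"oger \cite{Groger}, survives rough coefficients and corners.
\item The velocity splits into a part which has inertia and a part which is determined instantaneously.
Testing the two parts with opposite signs produces a coercive functional for the coupled problem
(Lemma~\ref{key}).
\item The same functional applies to the time primitive of the difference of two solutions, and then only the
monotonicity of $F'$ is used. The resulting Gronwall coefficient is not known to be integrable at $t=0$.
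However, the loss between times $s$ and $t$ is at most $s^{-\varepsilon}$, with $\varepsilon$ small for
small $t$, while the functional is of order $s^{1/2}$ at suitable times $s\to0$.
\end{itemize}
The last step is a variant of Nagumo's uniqueness criterion, and the free parameter in it is used as in Yudovich
\cite{Yud}. Passing to time primitives is a classical device. It replaces here the dual norms of
\cite{GMT}, where logarithmic losses also occur, and the solution-dependent dual norms of \cite{BB,CGGG}.

Section~\ref{S2} fixes the notation and the tools. Section~\ref{S3} contains the hypotheses, the elliptic
problems and the basic differential inequality. Strong solutions are constructed in Section~\ref{S4}, and
uniqueness is proved in Section~\ref{S5}.

\section{Mathematical Setting}\label{S2}

\subsection{Geometry and function spaces}
Throughout the paper $\Omega\subset\R^2$ is a bounded domain which is convex or of class $C^2$. The sets
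$\Omega_c,\Omega_m\subset\Omega$ are disjoint connected Lipschitz domains with
$\ov\Omega=\ov\Omega_c\cup\ov\Omega_m$, and $\Gamma=\Omega\cap\partial\Omega_c$. The set $\Gamma_c$ is empty or
a finite union of closed arcs and loops of positive length. We also allow $\Omega_c=\emptyset$,
$\Omega_m=\Omega$. In that case $\varpi=\kappa=0$ and all terms referring to $\Omega_c$ or $\Gamma$ are omitted.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, and add a subscript $c$
or $m$ when $\Omega$ is replaced by $\Omega_c$ or $\Omega_m$. The mean of $f$ over $\Omega$ is $\ov f$, the
characteristic function of $\Omega_c$ is $1_c$, and $\zz^\perp=(-z_2,z_1)$. The space
$W^{1,r}_{\Gamma_c}$ consists of the fields in $W^{1,r}(\Omega_c)^2$ with zero trace on $\Gamma_c$. We set
\begin{align*}
&V_0=\{f\in H^1(\Omega):\ov f=0\},\qquad H^2_N=\{f\in H^2(\Omega):\partial_{\nn}f=0\text{ on }\partial\Omega\},\\
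&\mathbf H_\sigma=\{\zz\in L^2(\Omega)^2:(\zz,\nabla\xi)=0\ \ \forall\,\xi\in H^1(\Omega)\},\\
&X=\{\zz\in\mathbf H_\sigma:\zz_c\in W^{1,2}_{\Gamma_c}\},\qquad \|\zz\|_X^2=\|\zz\|^2+\|\nabla\zz\|_c^2,
\end{align*}
and denote by $\mathbf H_c$ the closure of $\{\zz_c:\zz\in X\}$ in $L^2(\Omega_c)^2$. On $H^2_N$ we have
$\|f\|_{H^2(\Omega)}\le C(\|\Delta f\|+|\ov f|)$, see \cite{Grisvard}. For $Z=(\xi,\zz)$ in $W=V_0\times X$ let
$$
[Z]=\big(|\nabla\xi|^2+|\zz|^2+1_c|\nabla\zz|^2\big)^{\frac12},\qquad \|Z\|_r=\big\|[Z]\big\|_{L^r(\Omega)}.
$$
Then $W$ is a Hilbert space with norm $\|\cdot\|_2$. The norm of its dual $W'$ is $\|\cdot\|_*$.

We fix a Stein extension operator $\Ext$, bounded from $W^{1,r}(\Omega_m)$ to $W^{1,r}(\Omega)$ for all $r$.
The first condition in \eqref{ic} will be used in the form
\begin{equation}\label{flux}
(\zz,\nabla\xi)_m=-(\zz,\nabla\Ext\xi)_c,\qquad\forall\,\zz\in\mathbf H_\sigma,\ \xi\in H^1(\Omega_m).
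\end{equation}

\subsection{Interpolation and product inequalities}
The following inequalities are classical. Here $O\subset\R^2$ is a bounded Lipschitz domain.
\begin{itemize}
\item[$\diamond$] Ladyzhenskaya, Agmon and Trudinger inequalities: for all $2\le r<\infty$,
\begin{align}
\label{LA}
&\|f\|_{L^4(O)}^2\le C\|f\|_{L^2(O)}\|f\|_{H^1(O)},\qquad
\|f\|_{L^\infty(O)}^2\le C\|f\|_{L^2(O)}\|f\|_{H^2(O)},\\
\label{Tr}
&\|f\|_{L^r(O)}\le C\sqrt r\,\|f\|_{H^1(O)} .
\end{align}
\item[$\diamond$] Br\'ezis--Gallouet inequality \cite{BG}: for all $\lambda\ge1$,
\begin{equation}\label{BGi}
\|f\|_{L^\infty(O)}\le C\sqrt\lambda\,\|f\|_{H^1(O)}+C\e^{-\lambda}\|f\|_{H^2(O)} .
\end{equation}
\item[$\diamond$] Wente inequality \cite{Wente,CLMS}: for $f\in H^1(\Omega)\cap L^\infty(\Omega)$,
$\xi\in H^1(\Omega)$ and $\zz\in\mathbf H_\sigma$,
\begin{equation}\label{We}
|(f\zz,\nabla\xi)|\le C\|f\|_{H^1(\Omega)}\|\zz\|\,\|\nabla\xi\| .
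\end{equation}
\end{itemize}
The usual form of the last one bounds $\int_{\R^2}f\,\nabla^\perp\chi\cdot\nabla\xi\,\dd x$ by the product of the
$L^2$ norms of the three gradients. To obtain \eqref{We}, extend $f$ and $\xi-\ov\xi$ to $\R^2$, and note that the
extension of $\zz$ by zero is solenoidal, hence of the form $\nabla^\perp\chi$.

\begin{lemma}\label{prod}
Let $r_0>2$. There is $C=C(O,r_0)$ such that, for all $\lambda\ge1$,
$$
\|fg\|_{L^2(O)}\le C\sqrt\lambda\,\|f\|_{H^1(O)}\big(\|g\|_{L^2(O)}+\e^{-\lambda}\|g\|_{L^{r_0}(O)}\big).
$$
\end{lemma}

\begin{proof}
With $r=2r_0\lambda/(r_0-2)$, H\"older's inequality gives
$$
\|fg\|_{L^2}\le\|f\|_{L^r}\|g\|_{L^2}^{1-1/\lambda}\|g\|_{L^{r_0}}^{1/\lambda}
=\e\,\|f\|_{L^r}\|g\|_{L^2}^{1-1/\lambda}\big(\e^{-\lambda}\|g\|_{L^{r_0}}\big)^{1/\lambda},
$$
and we conclude by \eqref{Tr}.
\end{proof}

\subsection{Stability of isomorphisms}
We need the quantitative form of \v Sne\u\i berg's theorem \cite{Sn}, which is proved in the appendix of \cite{ABES}.

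\begin{theorem}\label{Sneib}
Let $(A_0,A_1)$, $(B_0,B_1)$ be interpolation couples of Banach spaces, with complex interpolation spaces
$A_\vartheta$, $B_\vartheta$. Let $L:A_j\to B_j$ be linear with norm at most $K$ for $j=0,1$, and assume that
$L:A_{1/2}\to B_{1/2}$ has an inverse of norm at most $K$. Then there are $\varepsilon,C>0$, depending only on $K$,
such that $L:A_\vartheta\to B_\vartheta$ has an inverse of norm at most $C$ for $|\vartheta-\frac12|\le\varepsilon$.
\end{theorem}

It will be applied, after complexification, to $L^r(O)$, $W^{1,r}(O)$, $W^{1,r}_{\Gamma_c}$ and their duals, with
$\frac32\le r\le3$, so that $\vartheta=\frac12$ corresponds to $r=2$. These families are complex interpolation scales.
For $W^{1,r}_{\Gamma_c}$ this is proved in \cite{HJKR}, and it applies because $\Omega_c$ is Lipschitz and $\Gamma_c$ is
empty or a closed Ahlfors regular set of dimension one.

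\section{Assumptions and Structure of the Coupled System}\label{S3}

The hypotheses (A1)--(A3) are in force from now on, while (A4) is used only where stated.
\begin{itemize}
\item[(A1)] The functions $\nu,M\in C^1(\R)$ lie between two positive constants and have bounded derivatives.
The matrix $\Pi\in L^\infty(\Omega_m)^{2\times2}$ is symmetric and uniformly positive definite, and
$\beta\in L^\infty(\Gamma)$ is bounded below by a positive constant.
\item[(A2)] We have $\theta,\theta_0>0$, and $F$ is one of the functions in \eqref{pot}. In the quartic case we set
$I=\R$. In the logarithmic case we set $I=(-1,1)$ and $F=+\infty$ outside $[-1,1]$.
\item[(A3)] The data satisfy $\vp_0\in H^1(\Omega)$, $F(\vp_0)\in L^1(\Omega)$, $\ov{\vp_0}\in I$ and
$\uu_0\in\mathbf H_c$. If $\varpi=0$ we put $\uu_0=0$.
\item[(A4)] In addition, $\vp_0\in H^2_N$, $\vp_0\in I$ a.e., $\mu_0=-\Delta\vp_0+\Psi'(\vp_0)\in H^1(\Omega)$, and
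$\uu_0$ is the restriction of an element of $X$, still denoted by $\uu_0$.
\end{itemize}

\noindent\textbf{Weak and Strong Solutions}.
For $\vp\in H^2(\Omega)$, $\UU,\vv,\zz\in X$, $G=(\eta,\UU)\in W$ and $Z=(\xi,\zz)\in W$, define
\begin{align*}
a^c_\vp(\UU,\zz)&=\big(2\nu(\vp)\DD\UU,\DD\zz\big)_c+\int_\Gamma\beta\,\nu(\vp)(\UU_c\cdot\bt)(\zz_c\cdot\bt)\,\dd\mathcal H^1,\\
a_\vp(\UU,\zz)&=a^c_\vp(\UU,\zz)+\big(\nu(\vp)\Pi^{-1}\UU,\zz\big)_m,\qquad
b(\UU,\vv,\zz)=\big((\curl\UU)\,\vv^\perp,\zz\big)_c,\\
S_\vp(G,Z)&=\big(M(\vp)\nabla\eta,\nabla\xi\big)+a_\vp(\UU,\zz),\\
B_\vp(G,Z)&=S_\vp(G,Z)+(\vp\nabla\eta,\zz)-(\vp\UU,\nabla\xi).
\end{align*}
By Green's formula, a rigid motion with zero tangential component on $\partial\Omega_c$ vanishes. Korn's inequality
then shows that $a^c_\vp$ is coercive on $W^{1,2}_{\Gamma_c}$. Thus $S_\vp$ is symmetric, bounded and coercive on $W$,
uniformly in $\vp$. By \eqref{We} and H\"older's inequality,
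\begin{equation}\label{Bb}
|B_\vp(G,Z)|\le C\big(1+\|\vp\|_{H^1(\Omega)}\big)\|G\|_2\|Z\|_2,\qquad
|b(\UU,\vv,\zz)|\le C\|\UU\|_X\|\vv\|_{L^4(\Omega_c)}\|\zz\|_X .
\end{equation}
We will also use that $(\vp\nabla\xi,\zz)=-(\xi\nabla\vp,\zz)$ for $\xi\in H^1(\Omega)$ and $\zz\in\mathbf H_\sigma$.

Recall that $(\uu\cdot\nabla)\uu=(\curl\uu)\uu^\perp+\frac12\nabla|\uu|^2$. When the two flow equations are tested with
$\zz\in X$ and added, the pressures cancel by \eqref{ic}. This leads to the following notion.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T]$ is a pair $(\uu,\vp)$ with
\begin{align*}
&\vp\in C_w([0,T];H^1(\Omega))\cap L^2(0,T;H^2_N),\qquad \vp\in I\ \text{ a.e.},\qquad \ov\vp\equiv\ov{\vp_0},\\
&\mu=-\Delta\vp+\Psi'(\vp)\in L^2(0,T;H^1(\Omega)),\qquad \uu\in L^2(0,T;X),\qquad \varpi\uu_c\in C_w([0,T];\mathbf H_c),
\end{align*}
which attains the initial data and is such that $w=(\mu-\ov\mu,\uu)$ satisfies
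\begin{equation}\label{weak}
\Big[(\vp,\xi)+\varpi(\uu,\zz)_c\Big]_s^t+\int_s^tB_\vp(w,Z)+\kappa\,b(\uu,\uu,\zz)\,\dd\tau=0
\end{equation}
for all $Z=(\xi,\zz)\in W$ and $0\le s\le t\le T$. We set
\begin{equation}\label{HD}
H=\e+\|w\|_2^2=\e+\|\nabla\mu\|^2+\|\uu\|_X^2,\qquad D=\|\nabla\dt\vp\|^2+\varpi\|\dt\uu\|_c^2,
\end{equation}
and call the solution \emph{strong} on $[s,T]$ if $H\in L^\infty(s,T)$ and $D\in L^1(s,T)$.
\end{definition}

No energy inequality is required. In particular, a weak solution can be restarted from any time, and its
values satisfy (A3) at every time and (A4) at almost every time.
\medskip

\noindent\textbf{The Elliptic Problems for the Pressures}.
Let $\vp\in H^2(\Omega)$, and let $\UU\in X$ satisfy $a_\vp(\UU,\zz)=(\ff,\zz)$ for all $\zz\in X$, where
$\ff_c\in L^{4/3}(\Omega_c)$ and $\ff_m\in L^2(\Omega_m)$. The space $X_m=\{\zz\in X:\zz_c=0\}$ is the orthogonal
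complement of the gradients in $L^2(\Omega_m)^2$. Hence there is $q_m\in H^1(\Omega_m)$, with zero mean, such that
\begin{equation}\label{darcy}
\nu(\vp)\Pi^{-1}\UU+\nabla q_m=\ff\quad\text{in }\Omega_m .
\end{equation}
Substituting this law in \eqref{flux}, we find the Neumann problem
\begin{equation}\label{qP}
\Big(\frac{\Pi}{\nu(\vp)}\nabla q_m,\nabla\xi\Big)_m=\Big(\frac{\Pi}{\nu(\vp)}\ff,\nabla\xi\Big)_m+(\UU,\nabla\Ext\xi)_c,
\qquad\forall\,\xi\in H^1(\Omega_m).
\end{equation}
Substituting it in $a_\vp$ and using \eqref{flux} for $\zz$, we find $a^c_\vp(\UU,\zz)=(\ff-\nabla\Ext q_m,\zz)_c$ for all $\zz\in X$.
A solenoidal field in $W^{1,2}_{\Gamma_c}$ has zero flux through $\Gamma$, so it extends to an element of $X$ by the gradient of
the solution of a Neumann problem in $\Omega_m$. Moreover $\dive:W^{1,2}_{\Gamma_c}\to L^2(\Omega_c)$ is onto. Indeed, its range
contains the functions of zero mean \cite[Section III.3]{Galdi}, and some field has nonzero flux through $\Gamma$. Therefore there is
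$\tilde q\in L^2(\Omega_c)$ such that
\begin{equation}\label{stP}
a^c_\vp(\UU,\zz)-(\tilde q,\dive\zz)_c=(\ff-\nabla\Ext q_m,\zz)_c,\qquad\forall\,\zz\in W^{1,2}_{\Gamma_c}.
\end{equation}
In both \eqref{qP} and \eqref{stP} the other region enters only through a term of lower order.

Next we split the velocity. If $\varpi=1$, let $\QQ:X\to X_m$ be the $L^2$-orthogonal projection. If $\varpi=0$, let $\QQ$ be the
identity of $X$. In both cases we set $\PP=\mathrm{Id}-\QQ$. For $\varpi=1$ we have $\PP\zz=\zz$ in $\Omega_c$ and $\PP\zz=\nabla\chi$ in
$\Omega_m$, where
\begin{equation}\label{chiP}
(\nabla\chi,\nabla\xi)_m=-(\zz,\nabla\Ext\xi)_c,\qquad\forall\,\xi\in H^1(\Omega_m).
\end{equation}

\begin{lemma}\label{mey}
There are $p\in(2,3]$ and $C>0$, independent of $\vp\in H^2(\Omega)$, with the following properties.
If $G\in W$ satisfies $S_\vp(G,Z)=(f,\xi)+(\ff,\zz)$ for all $Z=(\xi,\zz)\in W$, then
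\begin{equation}\label{meyers}
\|G\|_p\le C\big(\|f\|_{L^{4/3}(\Omega)}+\|\ff\|_{L^{4/3}(\Omega_c)}+\|\ff\|_{L^p(\Omega_m)}\big).
\end{equation}
Furthermore, for $\zz,\vv\in X$ and $r\in\{2,p\}$,
\begin{equation}\label{Pb}
\|\PP\zz\|_{L^r(\Omega)}\le C\varpi\|\zz\|_{L^r(\Omega_c)},\qquad
|a_\vp(\QQ\vv,\PP\zz)|\le C\varpi\|\QQ\vv\|\,\|\zz\|_c .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\in[\frac32,3]$ and let $r'$ be the conjugate exponent. Consider the operators $W^{1,r}(O)\to W^{1,r'}(O)'$ defined by the forms
$$
\int_OA\nabla\chi\cdot\nabla\xi\,\dd x+\int_O\chi\,\dd x\int_O\xi\,\dd x,\qquad
(O,A)=(\Omega,M(\vp)),\ \ (\Omega_m,\Pi/\nu(\vp)),\ \ (\Omega_m,\mathrm{Id}),
$$
and the operator from $W^{1,r}_{\Gamma_c}\times L^r(\Omega_c)$ to the dual of $W^{1,r'}_{\Gamma_c}\times L^{r'}(\Omega_c)$ defined by
$$
\big((\UU,q),(\zz,\rho)\big)\mapsto a^c_\vp(\UU,\zz)-(q,\dive\zz)_c+(\rho,\dive\UU)_c .
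$$
They are bounded uniformly in $\vp$. For $r=2$ they are uniformly invertible, by coercivity and by the surjectivity of the divergence.
By Theorem~\ref{Sneib} they are uniformly invertible for $r=p$, for some $p\in(2,3]$. The solutions given by the
inverses for $r=p$ are also solutions for $r=2$, so the two inverses are consistent.

Let $G=(\eta,\UU)$ and denote by $K$ the sum of the norms on the right of \eqref{meyers}. Since $W^{1,p'}(O)\subset L^4(O)$, functions in
$L^{4/3}$ are admissible data. This gives $\|\nabla\eta\|_{L^p(\Omega)}\le CK$. By coercivity,
$\|\UU\|_{L^p(\Omega_c)}\le C\|\UU\|_X\le CK$. Then \eqref{qP} yields $\|q_m\|_{W^{1,p}(\Omega_m)}\le CK$, and \eqref{darcy} and \eqref{stP}
bound $\UU$ in $L^p(\Omega_m)$ and in $W^{1,p}(\Omega_c)$, respectively. This proves \eqref{meyers}.
The bounds \eqref{Pb} are trivial if $\varpi=0$. If $\varpi=1$, the first follows from \eqref{chiP}, and it implies the second because
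$\QQ\vv$ vanishes in $\Omega_c$.
\end{proof}

\noindent\textbf{The Elliptic Problem for $\vp$}.
For large $n$, let $F_n\in C^2(\R)$ be given by $F_n(0)=F_n'(0)=0$, $F_n''=\min\{F'',n\}$ in $I$ and $F_n''=n$ outside $I$. Then
$0\le F_n\uparrow F$, and $F_n=F$ on any given compact subset of $I$ if $n$ is large. In $I$, the derivative $F_n'$ has the sign of $F'$ and
$|F_n'|\le|F'|$. The functions $\Psi_n(s)=F_n(s)-\frac{\theta_0}2s^2$ are bounded below uniformly for large $n$.
The next lemma is known in smooth domains \cite{MZ,GGW,GMT}. We recall the argument, which only requires $H^2$ regularity.

\begin{lemma}\label{phi}
Let $\vp\in H^2_N$ satisfy $\vp\in I$ a.e., $\|\vp\|_{H^1(\Omega)}\le R$ and $\mu=-\Delta\vp+\Psi'(\vp)\in H^1(\Omega)$. Then
\begin{equation}\label{H2}
\|\vp\|_{H^2(\Omega)}^2+\|\mu\|_{H^1(\Omega)}\le C(R,\ov\vp)\big(1+\|\nabla\mu\|\big),
\end{equation}
and $\vp$ takes values in a compact subset of $I$ which depends only on $R$, $\ov\vp$ and a bound for $\|\nabla\mu\|$.
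\end{lemma}

\begin{proof}
We have $(-\Delta\vp,F_n'(\vp))\ge0$, hence $(-\Delta\vp,F'(\vp))\ge0$. Testing with $-\Delta\vp$ gives
$\|\Delta\vp\|^2\le(\nabla\mu,\nabla\vp)+\theta_0\|\nabla\vp\|^2$. Choose $\delta>0$ with $\ov\vp\pm\delta\in I$. By convexity,
$$
\delta|F'(s)|\le F'(s)(s-\ov\vp)+\max F(\ov\vp\pm\delta),
$$
and the same holds with $F_n'$ in place of $F'$. Testing with $\vp-\ov\vp$, we infer that $\|F'(\vp)\|_{L^1(\Omega)}\le C(1+\|\nabla\mu\|)$. This bounds
$\ov\mu$ and proves \eqref{H2}.

The last claim needs a proof only in the logarithmic case. Testing with $|F_n'(\vp)|^{r-2}F_n'(\vp)$ and letting $n\to\infty$, we get
$\|F'(\vp)\|_{L^r(\Omega)}\le\|\mu+\theta_0\vp\|_{L^r(\Omega)}\le C\sqrt r$ for all $r\ge2$. Summing the exponential series, we find
$$
\int_\Omega(1-|\vp|)^{-4}\,\dd x\le\int_\Omega \e^{8|F'(\vp)|/\theta}\,\dd x\le C .
$$
On the other hand $1-|\vp(x)|\le1-|\vp(x_0)|+C|x-x_0|^{1/2}$ by \eqref{H2}. Since $|x-x_0|^{-2}$ is not integrable on a cone with vertex
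$x_0$, this bounds $1-|\vp(x_0)|$ from below, uniformly in $x_0\in\ov\Omega$.
\end{proof}

\noindent\textbf{The Basic Differential Inequality}.
The following lemma will be used twice. In Section~\ref{S4}, $G=w$ and $\psi=\dt\vp$. In Section~\ref{S5}, $G$ is the time primitive of
$w_1-w_2$ and $\psi=\vp_1-\vp_2$. For $\varpi=0$ and $\cR=0$ the computation amounts to differentiating the flow law in time, as in
\cite{G,GLRS}. A cross term like the one in \eqref{L1} below appears in \cite{GMT}.

\begin{lemma}\label{key}
Let $J$ be a compact interval, and let $\widetilde V\subset V_0$, $\widetilde X\subset X$ be closed subspaces with
$\PP\widetilde X\subset\widetilde X$. Let
\begin{align*}
&\vp\in H^1(J;H^1(\Omega))\cap L^\infty(J;H^2(\Omega)),\qquad G=(\eta,\UU)\in H^1(J;\widetilde V\times\widetilde X),\\
&\psi\in L^2(J;\widetilde V),\qquad \cR\in W^{1,1}(J;W'),\qquad \bg\in L^2(J;L^2(\Omega_c)^2),
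\end{align*}
with $\bg=0$ if $\varpi=0$. Assume that $\cN:=\big\|\dt\vp\,[G]\big\|+\|\dt\vp\|_{H^1(\Omega)}\|G\|_2$ belongs to $L^1(J)$ and that, a.e.\ in $J$,
\begin{align}
\label{k1}
&(\psi,\xi)+(\varpi\dt\UU+\bg,\zz)_c+B_\vp(G,Z)=\langle\cR,Z\rangle,\qquad\forall\,Z=(\xi,\zz)\in\widetilde V\times\widetilde X,\\
\label{k2}
&(\psi,\dt\eta)\ge\|\nabla\psi\|^2-\theta_0\|\psi\|^2 .
\end{align}
Then there is an absolutely continuous function $Y$ on $J$ such that
\begin{align}
\label{Yeq}
&C^{-1}\big(\|G\|_2^2+\|\cR\|_*^2\big)\le Y\le C\big(\|G\|_2^2+\|\cR\|_*^2\big),\\
\label{Yin}
&\ddt Y+\frac12\|\nabla\psi\|^2+\frac\varpi2\|\dt\UU\|_c^2\le C\Big(Y+\|\bg\|_c^2+\big(\cN+\|\dt\cR\|_*\big)Y^{\frac12}\Big).
\end{align}
The constant $C$ depends only on the structure of the system and on a bound for $\sup_J\|\vp\|_{H^1(\Omega)}$.
\end{lemma}

\begin{proof}
Set $\widehat G=(\eta,\PP\UU-\QQ\UU)=(\eta,2\PP\UU-\UU)$ and
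\begin{equation}\label{L1}
\cL=\frac12\big(M(\vp)\nabla\eta,\nabla\eta\big)+a_\vp(\PP\UU,\PP\UU)-\frac12a_\vp(\UU,\UU)-(\vp\UU,\nabla\eta)-\langle\cR,\widehat G\rangle .
\end{equation}
The choice $Z=(0,\QQ\UU)$ in \eqref{k1} gives
$$
a_\vp(\UU,\QQ\UU)+(\vp\nabla\eta,\QQ\UU)-\langle\cR,(0,\QQ\UU)\rangle=0 .
$$
Adding this identity to \eqref{L1}, we obtain
$$
\cL=\frac12\big(M(\vp)\nabla\eta,\nabla\eta\big)+\frac12a_\vp(\PP\UU,\PP\UU)+\frac12a_\vp(\QQ\UU,\QQ\UU)
-(\vp\nabla\eta,\PP\UU)-\langle\cR,(\eta,\PP\UU)\rangle .
$$
The sum of the first three terms is at least $\frac14S_\vp(G,G)$, and
$|(\vp\nabla\eta,\PP\UU)|\le C\varpi\|\nabla\eta\|\|\UU\|_c$ by \eqref{We} and \eqref{Pb}. Hence \eqref{Yeq} holds for
$$
Y=\cL+\Lambda\big(\varpi\|\UU\|_c^2+\|\cR\|_*^2\big),
$$
provided that the constant $\Lambda$ is large enough.

We differentiate \eqref{L1}. This is allowed because each integrand is absolutely continuous in $t$ for a.e.\ $x$, with a derivative which is
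integrable in space and time. We find $\ddt\cL=I_1+I_2-\langle\dt\cR,\widehat G\rangle$, where
\begin{align*}
I_1&=\big(M(\vp)\nabla\eta,\nabla\dt\eta\big)+2a_\vp(\PP\UU,\PP\dt\UU)-a_\vp(\UU,\dt\UU)\\
&\quad-(\vp\dt\UU,\nabla\eta)-(\vp\UU,\nabla\dt\eta)-\langle\cR,\dt\widehat G\rangle,
\end{align*}
and $I_2$ collects the terms in which the derivative falls on $\vp$. By the trace theorem and \eqref{Pb} with $r=p$,
$$
|I_2|\le C\int_\Omega|\dt\vp|\big([G]^2+|\PP\UU|^2\big)\,\dd x+C\int_\Gamma|\dt\vp||\UU_c|^2\,\dd\mathcal H^1\le C\cN\|G\|_2 .
$$
Next we take $Z=\dt\widehat G$ in \eqref{k1}. If $\varpi=1$, its velocity component equals $\dt\UU$ in $\Omega_c$. Therefore
$$
I_1+(\psi,\dt\eta)+\varpi\|\dt\UU\|_c^2=-(\bg,\dt\UU)_c-2a_\vp(\QQ\UU,\PP\dt\UU)-2(\vp\nabla\eta,\PP\dt\UU).
$$
By \eqref{We} and \eqref{Pb}, the right-hand side is at most $C\varpi(\|\bg\|_c+Y^{1/2})\|\dt\UU\|_c$. The choice $Z=(\psi,0)$ in \eqref{k1}
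gives $\|\psi\|^2\le CY^{1/2}\|\nabla\psi\|$. Finally, $\langle\dt\cR,\widehat G\rangle$ and $\ddt(Y-\cL)$ are bounded in absolute value by
$CY^{1/2}(\varpi\|\dt\UU\|_c+\|\dt\cR\|_*)$. Now \eqref{Yin} follows from \eqref{k2} and Young's inequality.
\end{proof}

\section{Global Existence of Strong Solutions}\label{S4}

In this section $R$ is an upper bound for $\|\vp_0\|_{H^1(\Omega)}+\varpi\|\uu_0\|_c$, and $p>2$ is the exponent of Lemma~\ref{mey}.
Constants denoted by $C$ depend only on the structure of the system, $R$, $\ov{\vp_0}$ and an upper bound for $T$.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)} and let $T>0$. There exists a weak solution on $[0,T]$ such that
\begin{equation}\label{en}
\sup_{[0,T]}\big(\|\vp\|_{H^1(\Omega)}+\varpi\|\uu\|_c\big)+\int_0^T\|w\|_2^2\,\dd t\le C_0,
\end{equation}
where $C_0=C_0(R)$ is independent of $T$. If {\rm(A4)} holds as well, this solution is strong on $[0,T]$. More precisely,
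\begin{align*}
&\uu\in L^\infty(0,T;X),\qquad \uu_c\in L^2(0,T;W^{1,p}(\Omega_c)),\qquad \varpi\dt\uu_c\in L^2(0,T;L^2(\Omega_c)),\\
&\vp\in L^\infty(0,T;H^2_N)\cap H^1(0,T;H^1(\Omega)),\qquad \mu\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_N),
\end{align*}
and $\vp$ takes values in a compact subset of $I$. There are pressures $q_m\in L^\infty(0,T;H^1(\Omega_m))$ and
$q_c\in L^2(0,T;L^2(\Omega_c))$ such that every term in \eqref{sys} is square integrable, \eqref{sys} holds almost everywhere, and \eqref{ic}
holds in the sense of normal traces. With $H_0=\e+\|\nabla\mu_0\|^2+\varpi\|\uu_0\|_X^2$, we have
\begin{align}
\label{main1}
&\esssup_{(0,T)}H+\int_0^TD\,\dd t\le H_0^{\,C},\\
\label{main2}
&\int_0^tD^{\frac12}\,\dd\tau\le C\big(\log H_0\big)^{\frac12}\Big(\int_0^tH\,\dd\tau\Big)^{\frac12},\qquad\forall\,t\in[0,T].
\end{align}
\end{theorem}

\begin{remark}
We do not claim that $\uu_c\in H^2(\Omega_c)$ or $\uu_m\in H^1(\Omega_m)$. With corners and a discontinuous permeability, this regularity fails
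in general already for the linear stationary problem. The precise form of \eqref{main2} is what gives uniqueness from the initial time.
\end{remark}

\subsection{Approximation}
Let $V_n$ be the span of the first $d_n$ eigenfunctions of the Neumann Laplacian in $\Omega$, constants included, and let $P_n$ be the
$L^2$-orthogonal projection onto $V_n$. We let $d_n\uparrow\infty$ so fast that $n\|P_n\vp_0-\vp_0\|\to0$. Take $\uu_{0,n}\in X$ converging to $\uu_0$ in
$L^2(\Omega_c)$, with $\uu_{0,n}=\uu_0$ if (A4) holds. Let $X_n\subset X$ be an increasing sequence of finite dimensional $\PP$-invariant
subspaces, with dense union and with $\uu_{0,n}\in X_n$. One more requirement on $X_n$ will be made in \eqref{err}.
Let $T_n(s)=\max\{-n,\min\{s,n\}\}$.

Omitting the index $n$ on the unknowns, we look for $\vp(t)\in V_n$ and $\uu(t)\in X_n$ such that
\begin{equation}\label{gal}
(\dt\vp,\xi)+(\varpi\dt\uu+\bg,\zz)_c+B_\vp\big(w,(\xi-\ov\xi,\zz)\big)=0,\qquad\forall\,\xi\in V_n,\ \zz\in X_n,
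\end{equation}
where
$$
\mu=-\Delta\vp+P_n\Psi_n'(\vp),\qquad w=(\mu-\ov\mu,\uu),\qquad \bg=\kappa\,T_n(\curl\uu)\,\uu^\perp,
$$
with $\vp(0)=P_n\vp_0$ and $\PP\uu(0)=\PP\uu_{0,n}$. For $\xi=0$ and $\zz\in\QQ X_n$, equation \eqref{gal} reads
$a_\vp(\uu,\zz)=-(\vp\nabla\mu,\zz)$. It determines $\QQ\uu$ as a $C^1$ function of $(\vp,\PP\uu)$, and by \eqref{We} and \eqref{Pb},
\begin{equation}\label{Qu}
\|\QQ\uu\|_X\le C\big(\varpi\|\uu\|_c+\|\vp\|_{H^1(\Omega)}\|\nabla\mu\|\big).
\end{equation}
By \eqref{Pb}, $(\cdot,\cdot)_c$ is a scalar product on $\PP X_n$. The remaining equations are therefore a locally Lipschitz system of ordinary
differential equations for $(\vp,\PP\uu)$, and there is a local $C^1$ solution. We define $H$ and $D$ for it by \eqref{HD}.

\subsection{A Priori Estimates}
All the estimates below hold for large $n$.
\medskip

\noindent\textbf{Energy Estimates}.
Taking $(\xi,\zz)=(1,0)$ in \eqref{gal}, we see that $\ov\vp\equiv\ov{\vp_0}$. Let $\cE_n$ be the energy with $\Psi_n$ in place of $\Psi$.
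Since $\bg\cdot\uu=0$, the choice $(\xi,\zz)=(\mu,\uu)$ gives
\begin{equation}\label{EI}
\ddt\cE_n+S_\vp(w,w)=0 .
\end{equation}
From $|F_n'(s)|\le n|s|$ we get $\int_\Omega F_n(P_n\vp_0)\,\dd x\le\int_\Omega F(\vp_0)\,\dd x+Cn\|P_n\vp_0-\vp_0\|$. Thus
\begin{equation}\label{E0}
\limsup_{n\to\infty}\cE_n(0)\le\cE(0).
\end{equation}
Hence the approximate solution is global and satisfies \eqref{en}, with $C_0$ independent of $n$, $T$ and $X_n$. The proof of \eqref{H2} only
uses the test functions $1$, $\vp$ and $\Delta\vp$, which belong to $V_n$. Together with \eqref{Bb} and the fact that $P_n$ is a contraction in
$H^1(\Omega)$, it gives
\begin{equation}\label{low}
\|\vp\|_{H^2(\Omega)}^2+\|\mu\|_{H^1(\Omega)}+\|\dt\vp\|_{H^1(\Omega)'}\le CH^{\frac12} .
\end{equation}

\noindent\textbf{Elliptic Estimates}.
Lemma~\ref{mey} does not apply to the discrete velocity. We compare the latter with the solution $\tilde\uu\in X$ of
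\begin{equation}\label{ut}
a_\vp(\tilde\uu,\zz)=\big((\mu-\ov\mu)\nabla\vp,\zz\big)-(\hh,\zz)_c,\quad\forall\,\zz\in X,\qquad\text{where }\hh=\varpi\dt\uu+\bg .
\end{equation}
By \eqref{gal}, $\uu$ is the $a_\vp$-orthogonal projection of $\tilde\uu$ onto $X_n$. So $\|\uu-\tilde\uu\|_X\le C\operatorname{dist}(\tilde\uu,X_n)$.

By \eqref{en}, $\vp(t)$ stays in a compact set $\mathcal K_n\subset V_n$ which does not depend on $X_n$, and $\mu$ is a continuous function of $\vp$.
By \eqref{Pb} and \eqref{Qu}, also $\|\uu\|$ has a bound independent of $X_n$. Since $V_n\subset L^\infty(\Omega)$ has finite dimension, there
is $K_n\ge n$, independent of $X_n$, such that
\begin{equation}\label{Kn}
\|\dt\vp\|_{L^\infty(\Omega)}\le K_n,\qquad \|P_n(\zz\cdot\nabla\vp)\|\le K_n\|\zz\|\quad\forall\,\zz\in L^2(\Omega)^2 .
\end{equation}
Let $A_\vp:X\to X'$ be the isomorphism defined by $a_\vp$. It depends continuously on $\vp\in\mathcal K_n$, and the restriction map $X\to L^2(\Omega_c)^2$
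is compact. Therefore the fields
$$
A_\vp^{-1}\big((\mu-\ov\mu)\nabla\vp\big),\qquad A_\vp^{-1}(1_c\ff),\qquad\text{with }\vp\in\mathcal K_n,\ \|\ff\|_c\le1,
$$
form a relatively compact subset of $X$, independent of $X_n$. We require $X_n$ to contain a finite $\delta_n$-net of this set. Then
$\operatorname{dist}(\tilde\uu,X_n)\le\delta_n(1+\|\hh\|_c)$, and $\|\hh\|_c\le D^{1/2}+Cn$. We fix $\delta_n$ so small that
\begin{equation}\label{err}
K_n\|\uu-\tilde\uu\|_X\le1+D^{\frac12}.
\end{equation}

By \eqref{low}, we have $\|(\mu-\ov\mu)\nabla\vp\|_{L^3(\Omega)}+\|\bg\|_{L^{4/3}(\Omega_c)}\le CH$. Lemma~\ref{mey} applied to \eqref{ut} yields
\begin{equation}\label{utp}
\|(0,\tilde\uu)\|_p\le C\big(H+D^{\frac12}\big).
\end{equation}
We now read the Cahn--Hilliard equation as an elliptic problem for $\mu$. Taking $(\xi,\zz)=(-\Delta\mu,0)$ in \eqref{gal} and integrating by parts, we
find
$$
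\|\Delta\mu\|\le C\big(\|\dt\vp\|+\|P_n(\uu\cdot\nabla\vp)\|+\|\nabla\vp\|_{L^4(\Omega)}\|\nabla\mu\|_{L^4(\Omega)}\big).
$$
Here $\|\dt\vp\|_{H^1(\Omega)}\le CD^{1/2}$ because $\dt\vp$ has zero mean, and
$\|\nabla\mu\|_{L^4(\Omega)}^2\le C\|\nabla\mu\|\|\Delta\mu\|$ by \eqref{LA}. Moreover, by \eqref{Kn} and \eqref{err},
$$
\|P_n(\uu\cdot\nabla\vp)\|\le C\|\tilde\uu\|_{L^p(\Omega)}\|\vp\|_{H^2(\Omega)}+1+D^{\frac12}.
$$
Set $\tilde w=(\mu-\ov\mu,\tilde\uu)$. Using \eqref{low}, \eqref{utp} and Young's inequality, we conclude that
\begin{equation}\label{muH2}
\|\mu\|_{H^2(\Omega)}+\|\tilde w\|_p\le CH\big(H+D^{\frac12}\big)\le C(H+D)^2 .
\end{equation}

\noindent\textbf{Higher Order Estimates}.
Since $(\dt\vp,\dt\mu)=\|\nabla\dt\vp\|^2+(\Psi_n''(\vp)\dt\vp,\dt\vp)$, Lemma~\ref{key} applies with $\widetilde V=V_n\cap V_0$,
$\widetilde X=X_n$, $G=w$, $\psi=\dt\vp$ and $\cR=0$. It provides a function $Y$ such that $\e+Y$ is comparable to $H$ and
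\begin{equation}\label{Y1}
\ddt Y+\frac12D\le C\big(H+\|\bg\|_c^2+\cN H^{\frac12}\big).
\end{equation}
Let $\gamma=\min\{[w],[\tilde w]\}$ and $\rho=[w-\tilde w]$. Then
$$
[w]\le\gamma+\rho,\qquad \|\gamma\|\le H^{\frac12},\qquad \|\gamma\|_{L^p(\Omega)}\le C(H+D)^2,\qquad K_n\|\rho\|\le1+D^{\frac12}.
$$
Lemma~\ref{prod} with $\lambda=2\log(H+D)$ gives
$$
\|\gamma\,\dt\vp\|\le C\sqrt\lambda\,D^{\frac12}H^{\frac12},\qquad \|\gamma\,\uu\|_c\le C\sqrt\lambda\,H .
$$
Since $\|\rho\,\dt\vp\|\le K_n\|\rho\|$, it follows that $\cN\le1+C\sqrt\lambda\,D^{1/2}H^{1/2}$. For the convective term we use
$|T_n(\curl\uu)|\le\sqrt2\,(\gamma+\min\{n,\rho\})$ and $\|\min\{n,\rho\}\|_{L^4(\Omega)}^2\le n\|\rho\|$, which give
$$
\|\bg\|_c^2\le C\|\gamma\,\uu\|_c^2+Cn\|\rho\|\,\|\uu\|_{L^4(\Omega_c)}^2\le C\lambda H^2+C\big(1+D^{\frac12}\big)H .
$$
Inserting these bounds in \eqref{Y1}, we obtain
$$
\ddt Y+\frac12D\le C\lambda H^2+C\sqrt\lambda\,D^{\frac12}H\le\frac18D+C_1H^2\log(H+D),
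$$
with $C_1\ge1$. We apply the inequality $\log x\le\log A+x/A$ with $x=H+D$ and $A=8C_1H^2$, and arrive at
\begin{equation}\label{loggr}
\ddt Y+\frac14D\le CH^2\log H .
\end{equation}
Hence $y=\log(\e+Y)$ satisfies $y'+C^{-1}D/H\le CHy$. Since $\int_0^TH\,\dd t\le C$, Gronwall's lemma yields
\begin{equation}\label{gr}
\sup_{[0,T]}\log H+\int_0^T\frac DH\,\dd t\le C\log H(0).
\end{equation}

Assume now (A4). By Lemma~\ref{phi}, $\vp_0$ takes values in a compact subset of $I$, so that $\Psi'(\vp_0)$ and $\Delta\vp_0$ belong to $H^1(\Omega)$.
Moreover $P_n\vp_0\to\vp_0$ in $H^2(\Omega)$, hence uniformly. For large $n$ we thus have $\mu(0)=P_n(-\Delta\vp_0+\Psi'(P_n\vp_0))$, which converges to
$\mu_0$ in $H^1(\Omega)$. In view of \eqref{Qu}, we get $H(0)\le CH_0$. Then \eqref{gr} shows that the approximate solutions satisfy
\eqref{main1}. They also satisfy \eqref{main2}, by \eqref{gr} and the Cauchy--Schwarz inequality applied to $D^{1/2}=(D/H)^{1/2}H^{1/2}$.

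\subsection{Passage to the Limit}
We restore the index $n$. By \eqref{en}, \eqref{low} and the Aubin--Lions lemma, along a subsequence,
\begin{align*}
&\vp_n\to\vp\ \text{ in }C([0,T];L^2(\Omega))\cap L^2(0,T;C(\ov\Omega))\ \text{ and weakly in }L^2(0,T;H^2_N),\\
&\mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1(\Omega)),\qquad \uu_n\rightharpoonup\uu\ \text{ in }L^2(0,T;X).
\end{align*}
Let $\varpi=1$. For fixed $\zz\in\bigcup_lX_l$, \eqref{gal} and \eqref{LA} give $|\ddt(\uu_n,\zz)_c|\le CH_n^{3/4}\|\zz\|_X$ for large $n$. Hence $\uu_n\to\uu$ in
$C_w([0,T];\mathbf H_c)$. With the bound in $L^2(0,T;H^1(\Omega_c))$, this implies strong convergence in $L^2(0,T;L^4(\Omega_c))$. Also,
$T_n(\curl\uu_n)\rightharpoonup\curl\uu$ in $L^2(\Omega_c\times(0,T))$, because $|T_n(s)-s|\le s^2/n$. For every choice of $(\varpi,\kappa)$ we can
therefore pass to the limit in \eqref{gal}, and we obtain \eqref{weak} and \eqref{en}.

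To identify $\mu$, note that $f_n=P_nF_n'(\vp_n)$ converges weakly in $L^2(\Omega\times(0,T))$ to $f=\mu+\Delta\vp+\theta_0\vp$. For $\zeta\in V_l$ and
$n\ge l$, convexity gives
$$
\int_\Omega F_n(\vp_n)\,\dd x+(f_n,\zeta-\vp_n)\le\int_\Omega F(\zeta)\,\dd x .
$$
We integrate over an arbitrary time interval and let $n\to\infty$, using $F_n\ge F_k$ for $n\ge k$, Fatou's lemma and $F_k\uparrow F$. This gives
$$
\int_\Omega F(\vp)\,\dd x+(f,\zeta-\vp)\le\int_\Omega F(\zeta)\,\dd x\qquad\text{for a.e.\ }t.
$$
The inequality extends to $\zeta\in C_c^\infty(\Omega)$ with values in $I$, since then $P_l\zeta\to\zeta$ uniformly. By density and separability it holds, for
a.e.\ $t$, for all $\zeta$ with $F(\zeta)\in L^1(\Omega)$. Thus $f\in\partial F(\vp)$ a.e., which means that $\vp\in I$ and $f=F'(\vp)$ a.e.
So $(\uu,\vp)$ is a weak solution.

Let (A4) hold. Estimate \eqref{main1} passes to the limit by lower semicontinuity. Together with \eqref{muH2} and Lemma~\ref{phi}, it gives the stated
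properties of $\vp$, $\mu$ and $\dt\uu_c$. This regularity allows us to test the differential form of \eqref{weak} with $w$, so that
$\cE(0)-\cE(t)=\int_0^tS_\vp(w,w)\,\dd\tau$. For every $t$ we have $\liminf\cE_n(t)\ge\cE(t)$. Hence, by \eqref{EI} and \eqref{E0},
$$
\limsup_{n\to\infty}\int_0^tH_n\,\dd\tau\le \e\,t+C\big(\cE(0)-\cE(t)\big)\le C\int_0^tH\,\dd\tau .
$$
Therefore \eqref{main2} passes to the limit as well.

Finally, put $\hh=\varpi\dt\uu+\kappa(\curl\uu)\uu^\perp\in L^2(0,T;L^{4/3}(\Omega_c))$. Lemma~\ref{mey} with $\ff=(\mu-\ov\mu)\nabla\vp-1_c\hh$ gives
$\uu_c\in L^2(0,T;W^{1,p}(\Omega_c))\subset L^2(0,T;L^\infty(\Omega_c))$. In particular, the convective term is square integrable. We define $q_m$ and
$\tilde q$ by \eqref{darcy} and \eqref{stP} with $\ff=-\vp\nabla\mu-1_c\hh$, and set $q_c=\tilde q+\Ext q_m-\frac\kappa2|\uu|^2$. Then \eqref{darcy} is the
Darcy law in \eqref{sys}, and \eqref{stP} is the variational form of the momentum equation in $\Omega_c$ with the last two conditions in \eqref{ic}.
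The proof of Theorem~\ref{T1} is complete.\qed

\section{Uniqueness and Regularity of Weak Solutions}\label{S5}

\begin{theorem}\label{T2}
Assume {\rm(A1)--(A3)}. For every $T>0$ there is exactly one weak solution on $[0,T]$, and it extends to $[0,\infty)$. For every $\tau\in(0,1]$ it
has the regularity described in Theorem~\ref{T1} on bounded subintervals of $[\tau,\infty)$, and
\begin{equation}\label{smooth}
\esssup_{(\tau,\infty)}H+\sup_{t\ge\tau}\int_t^{t+1}D\,\dd s\le C\tau^{-C},
\end{equation}
with $C$ independent of $\tau$. For the logarithmic potential there is $\delta=\delta(\tau)>0$ such that $|\vp|\le1-\delta$ in
$\ov\Omega\times[\tau,\infty)$.
\end{theorem}

\begin{remark}
For $\Omega_c=\emptyset$, $\Pi=\mathrm{Id}$ and $M=1$, the weak solutions of \cite[Theorem 3.1]{G} satisfy Definition~\ref{def}. Thus
Theorem~\ref{T2} removes the condition $\vp\in L^\infty(0,T;W^{1,r}(\Omega))$, $r>2$, from the uniqueness criterion of \cite{G} for the logarithmic
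potential. Our proofs depend on \eqref{Tr}--\eqref{We}, and we make no claim in three dimensions.
\end{remark}

Until the last paragraph of the proof, constants may also depend on $T$ and on the norms of the solutions in the spaces of Definition~\ref{def}.

\subsection{Time Primitives of Weak Solutions}
For a weak solution, $[w]$ is only known to be square integrable. The time primitive of $w$ is better.

\begin{lemma}\label{prim}
There is $p_1>2$ such that every weak solution on $[0,T]$ satisfies
$$
\sup_{t\in[0,T]}\Big\|\int_0^tw\,\dd\tau\Big\|_{p_1}<\infty .
$$
\end{lemma}

\begin{proof}
By \eqref{weak} and \eqref{Bb}, $\dt\vp\in L^2(0,T;H^1(\Omega)')$. Since $\vp$ is bounded in $H^1(\Omega)$, interpolation gives
$\vp\in C^{1/4}([0,T];L^2(\Omega))$. Fix $t$ and let $G=\int_0^tw\,\dd\tau$. Divide $(0,t)$ into $N$ equal intervals $J_i=(t_{i-1},t_i)$, let
$\vp^i\in H^2(\Omega)$ be the time average of $\vp$ over $J_i$, and define $G^i\in W$ by
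$$
S_{\vp^i}(G^i,Z)=\int_{J_i}S_\vp(w,Z)\,\dd\tau,\qquad\forall\,Z=(\xi,\zz)\in W .
$$
By \eqref{weak}, the right-hand side equals $(f,\xi)+(\ff,\zz)$, where
\begin{align*}
f&=\vp(t_{i-1})-\vp(t_i)-\int_{J_i}\uu\cdot\nabla\vp\,\dd\tau,\\
\ff&=\varpi1_c\big(\uu(t_{i-1})-\uu(t_i)\big)+\int_{J_i}(\mu-\ov\mu)\nabla\vp-\kappa1_c(\curl\uu)\uu^\perp\,\dd\tau .
\end{align*}
By \eqref{H2},
$$
\|\uu\cdot\nabla\vp\|_{L^{4/3}(\Omega)}+\|(\mu-\ov\mu)\nabla\vp\|_{L^3(\Omega)}+\|(\curl\uu)\uu^\perp\|_{L^{4/3}(\Omega_c)}\le CH\in L^1(0,T).
$$
So Lemma~\ref{mey} gives $\|\sum_iG^i\|_p\le CN$. On the other hand,
$$
S_{\vp^i}\Big(G^i-\int_{J_i}w\,\dd\tau,Z\Big)=\int_{J_i}(S_\vp-S_{\vp^i})(w,Z)\,\dd\tau .
$$
By coercivity and Agmon's inequality,
\begin{align*}
\Big\|G-\sum_iG^i\Big\|_2&\le C\sum_i\int_{J_i}\|\vp-\vp^i\|_{L^\infty(\Omega)}H^{\frac12}\,\dd\tau\\
&\le CN^{-\frac18}\sum_i\int_{J_i}\|\vp-\vp^i\|_{H^2(\Omega)}^{\frac12}H^{\frac12}\,\dd\tau\le CN^{-\frac18}.
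\end{align*}
For $k\ge1$, Chebyshev's inequality now gives $|\{[G]>2k\}|\le CN^pk^{-p}+CN^{-1/4}k^{-2}$. With $N=\lceil k^{(p-2)/(2p)}\rceil$, this is at most
$Ck^{-2-(p-2)/(8p)}$. The claim follows with $p_1=2+(p-2)/(16p)$.
\end{proof}

\subsection{Estimate for the Difference of Two Solutions}
Let $(\uu_1,\vp_1)$ and $(\uu_2,\vp_2)$ be weak solutions on $[0,T]$ with the same initial data. We assume that the second one is strong on $[s,T]$ for
some $s\in[0,T)$. The constants below do not depend on $s$, nor on the strong norms of this solution. Put $H=H_1+H_2$, $D=D_2$ and
$$
\psi=\vp_1-\vp_2,\qquad \vv=\uu_1-\uu_2,\qquad G(t)=(\eta,\UU)(t)=\int_0^t(w_1-w_2)\,\dd\tau .
$$
By Lemma~\ref{prim}, $\|G(t)\|_{p_1}\le C$. For $t\in[s,T]$ we define $\cR(t)\in W'$ by
\begin{equation}\label{Rdef}
\langle\cR,Z\rangle=(\psi,\xi)+\varpi(\vv,\zz)_c+\kappa\,b(\UU,\uu_2,\zz)+B_{\vp_2}(G,Z),
\end{equation}
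and we set $\Phi=\|G\|_2^2+\|\cR\|_*^2$. If $\Phi$ vanishes on an interval, then the two solutions coincide there.

\begin{lemma}\label{stab}
For all $\lambda\ge1$ and $t\in[s,T]$,
\begin{equation}\label{st}
\Phi(t)\le C\big(\Phi(s)+\e^{-2\lambda}\big)\exp\Big(C\lambda\int_s^tH\,\dd\tau+C\sqrt\lambda\int_s^tD^{\frac12}\,\dd\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{key} on $J=[s,T]$, with $\widetilde V\times\widetilde X=W$, $\vp=\vp_2$ and $\bg=\kappa(\curl\UU)\uu_2^\perp$. Since $\dt\UU=\vv$,
equation \eqref{k1} is the definition of $\cR$. Since $\ov\psi=0$ and $F'$ is monotone,
$$
(\psi,\dt\eta)=(\psi,\mu_1-\mu_2)\ge\|\nabla\psi\|^2-\theta_0\|\psi\|^2,
$$
which is \eqref{k2}. Let $\Theta=\Phi^{1/2}+\e^{-\lambda}$. Lemma~\ref{prod} with $r_0=p_1$ gives
\begin{equation}\label{s1}
\cN\le C\sqrt\lambda\,D^{\frac12}\Theta,\qquad \|\bg\|_c\le C\sqrt\lambda\,H^{\frac12}\Theta .
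\end{equation}

We now differentiate \eqref{Rdef} for fixed $Z$. By \eqref{weak},
$$
\ddt\big[(\psi,\xi)+\varpi(\vv,\zz)_c\big]=B_{\vp_2}(w_2,Z)-B_{\vp_1}(w_1,Z)-\kappa\,b(\vv,\uu_2,\zz)-\kappa\,b(\uu_1,\vv,\zz).
$$
The derivatives of the last two terms in \eqref{Rdef} contain $\kappa\,b(\vv,\uu_2,\zz)$ and $B_{\vp_2}(w_1-w_2,Z)$. Hence the terms with $\nabla\vv$ and
$\nabla(\mu_1-\mu_2)$ cancel, and we are left with
\begin{align*}
\langle\dt\cR,Z\rangle&=(B_{\vp_2}-B_{\vp_1})(w_1,Z)+\dot B(G,Z)+\kappa\,b(\UU,\dt\uu_2,\zz)-\kappa\,b(\uu_1,\vv,\zz)\\
&=:J_1+J_2+J_3+J_4 .
\end{align*}
Here $\dot B$ is obtained from $B_{\vp_2}$ by replacing the coefficients $M(\vp_2)$, $\nu(\vp_2)$ and $\vp_2$ by their time derivatives.
Let $\|Z\|_2\le1$. By \eqref{BGi} and \eqref{H2},
$$
|J_1|\le C\|\psi\|_{L^\infty(\Omega)}H^{\frac12}\le C\sqrt\lambda\,H^{\frac12}\|\nabla\psi\|+C\e^{-\lambda}H .
$$
By the trace theorem, $|J_2|\le C\cN$. The terms $J_3$ and $J_4$ occur only if $\varpi=\kappa=1$. Applying Lemma~\ref{prod} in $\Omega_c$, with $|\zz|$
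as the $H^1$ factor, we find
\begin{align*}
|J_3|&\le C\|\dt\uu_2\|_c\,\big\||\zz|\,[G]\big\|_c\le C\sqrt\lambda\,D^{\frac12}\Theta,\\
|J_4|&\le CH^{\frac12}\big\||\zz|\,|\vv|\big\|_c\le C\sqrt\lambda\,H^{\frac12}\big(\|\vv\|_c+\e^{-\lambda}\|\vv\|_{L^4(\Omega_c)}\big).
\end{align*}
Since $\|\vv\|_{L^4(\Omega_c)}\le CH^{1/2}$ and $\e^{-\lambda}\le\Theta$, we conclude that
\begin{equation}\label{s2}
\|\dt\cR\|_*\le C\sqrt\lambda\,\big(D^{\frac12}+H\big)\Theta+C\sqrt\lambda\,H^{\frac12}\big(\|\nabla\psi\|+\varpi\|\vv\|_c\big).
\end{equation}
The function $\Phi$ is bounded on $J$, by \eqref{Bb}. So the above bounds are integrable in time. They justify the product rule used in the
differentiation, and they show that $\cR\in W^{1,1}(J;W')$, $\cN\in L^1(J)$ and $\bg\in L^2(J;L^2(\Omega_c)^2)$.

Let $Y$ be the function given by Lemma~\ref{key}, which is comparable to $\Phi$. We insert \eqref{s1} and \eqref{s2} in \eqref{Yin} and absorb
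$\|\nabla\psi\|$ and $\varpi\|\vv\|_c$ by Young's inequality. The result is
$$
\ddt\big(Y+\e^{-2\lambda}\big)\le C\big(\lambda H+\sqrt\lambda\,D^{\frac12}\big)\big(Y+\e^{-2\lambda}\big),
$$
and \eqref{st} follows from Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We keep the above notation and set $\sigma(t)=\int_0^tH\,\dd\tau$. Note that $\sigma(t)\to0$ as $t\to0$.
\medskip

\noindent\textbf{Weak-Strong Uniqueness}.
Suppose that the second solution is strong on $[0,T]$. We take $s=0$ in \eqref{st}, where $\Phi(0)=0$. If $t$ is so small that $C\sigma(t)\le1$, then
$$
\Phi(t)\le C\exp\Big(-\lambda+C\sqrt\lambda\int_0^TD^{\frac12}\,\dd\tau\Big)\longrightarrow0\qquad\text{as }\lambda\to\infty .
$$
Thus the solutions coincide near $t=0$. Let $t_*$ be the supremum of the times up to which they coincide. By weak continuity they have the same
data at $t_*$. If $t_*<T$, the same argument started from $t_*$ gives a contradiction. Hence they coincide on $[0,T]$.
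\medskip

\noindent\textbf{Instantaneous Regularization}.
Let $(\uu_2,\vp_2)$ now be an arbitrary weak solution. For a.e.\ $s\in(0,T)$ its values at time $s$ satisfy (A4), with $H_0\le H_2(s)$. The mean value
and the bound $R$ are independent of $s$. By the previous step, the solution coincides on $[s,T]$ with the strong solution given by Theorem~\ref{T1}.
It is therefore strong on $[s,T]$ for every $s>0$, and by \eqref{main2}
\begin{equation}\label{Ds}
\int_s^tD^{\frac12}\,\dd\tau\le C\big(\log H_2(s)\big)^{\frac12}\sigma(t)^{\frac12}\qquad\text{for a.e.\ }s\text{ and all }t\in[s,T].
\end{equation}

\noindent\textbf{Uniqueness from the Initial Time}.
Let both solutions be arbitrary. We now know that $\Phi$ is defined on $(0,T]$ and that \eqref{st} holds for every $s>0$. Since $H_2$ is integrable and
$1/s$ is not, there are arbitrarily small $s>0$ for which \eqref{Ds} holds and $H_2(s)\le1/s$. We estimate $\Phi$ at such a time. First,
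$$
\|G(s)\|_2\le C\int_0^sH^{\frac12}\,\dd\tau\le Cs^{\frac12}.
$$
Next, \eqref{LA} gives $\kappa\|\uu_i\|_{L^4(\Omega_c)}\le CH_i^{1/4}$. Hence, by \eqref{weak} and \eqref{Bb}, for $\|Z\|_2\le1$,
\begin{align*}
&\big|(\psi(s),\xi)+\varpi(\vv(s),\zz)_c\big|\le C\int_0^sH^{\frac34}\,\dd\tau\le Cs^{\frac14},\\
&\big|\kappa\,b(\UU(s),\uu_2(s),\zz)+B_{\vp_2(s)}(G(s),Z)\big|\le CH_2(s)^{\frac14}\|G(s)\|_2\le Cs^{\frac14}.
\end{align*}
Thus $\Phi(s)\le Cs^{1/2}$. We choose $\lambda=\frac14\log\frac1s$, so that $\e^{-2\lambda}=s^{1/2}$ and $\log H_2(s)\le4\lambda$. Then \eqref{st} and
\eqref{Ds} give
$$
\Phi(t)\le C\exp\Big(-2\lambda+C\lambda\big(\sigma(t)+\sigma(t)^{\frac12}\big)\Big),\qquad t\in[s,T].
$$
Fix $t_0>0$ such that $C(\sigma(t_0)+\sigma(t_0)^{1/2})\le1$. For $s\le t\le t_0$ we obtain $\Phi(t)\le Cs^{1/4}$. Letting $s\to0$ shows that $\Phi=0$ on
$(0,t_0]$. As before, restarting from the last time of coincidence, we conclude that the two solutions agree on $[0,T]$.
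\medskip

\noindent\textbf{Uniform Bounds}.
By uniqueness, the solutions of Theorem~\ref{T1} for different $T$ define one solution on $[0,\infty)$, which satisfies \eqref{en} for all $T$. Let $H$
and $D$ now refer to this solution. Given $\tau\in(0,1]$ and $t\ge\tau$, there is $s\in(t-\tau,t)$ at which (A4) holds and $H(s)\le C/\tau$.
Estimate \eqref{main1} on $[s,s+2]$, whose constant does not depend on $s$, proves \eqref{smooth}. Finally, Lemma~\ref{phi} gives $|\vp(t)|\le1-\delta$
in the logarithmic case for a.e.\ $t\ge\tau$, and hence for all $t\ge\tau$ by continuity.\qed

\end{document}
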